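# Clique condensation sets the abundance of subgraphs in random scale-free hierarchical networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

The subgraph content of a complex network has been linked to two large-scale parameters, the degree exponent $\gamma$ and the hierarchical exponent $\alpha$. Yet this link rests on a mean-field estimate for networks that are random apart from their degrees and clustering. Here we treat that ensemble rigorously, and show that its triangles condense into isolated cliques. As a result, a subgraph with $n$ nodes, a central node and at least one cycle has diverging density exactly when $n\ge\gamma+\alpha$, whatever its number of links. This boundary holds up to the natural degree cutoff when $\gamma>2$ and $\alpha(\gamma-1)>1$. When the degrees stay below a small power of the network size, we also obtain the count of every connected subgraph with a cycle, including its prefactor. The abundant subgraphs do not form a giant cluster. Finally, we solve an ensemble in which the clustering of each individual node is prescribed.

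**Introduction**

Small subgraphs are widely used to describe the local wiring of biological and technological networks (1). The same networks often have a power-law degree distribution, $P(k)\sim k^{-\gamma}$, and a decaying clustering spectrum, $C(k)\sim k^{-\alpha}$ (2). Vázquez *et al.* (3) connected the two descriptions. For an otherwise random network of $N$ nodes, they estimated the number of subgraphs with $n$ nodes, $m$ links and a central node as

$$N_{nm}\sim N\sum_k P(k)\,k^{n-1}C(k)^{m-n+1}.\tag{1}$$

This separates abundant Type I subgraphs, with $(m-n+1)\alpha<n-\gamma$, from Type II subgraphs of bounded density. They also predicted a giant subgraph cluster when $(m-n+1)\alpha<n-2$. The estimate treats the links among a node's neighbors as independent.

Rigorous subgraph counts have since been obtained for configuration models (4), preferential attachment (5) and geometric models (6), in none of which $C(k)$ is prescribed. The maximally random ensemble with given degrees and $C(k)$ has been explored numerically (7), as the opposite extreme to models built from cliques (8). However, counting arguments (9), simulations and approximate theory (10, 11) suggest that imposing many triangles makes them coalesce. The closest theorem is due to van der Hoorn, Lippner and Mossel (12), and concerns $d$-regular graphs with many triangles. For fixed $d$, they showed that typically fewer than $N\log\log N/\log N$ nodes lie in a triangle but not in a $(d+1)$-clique. For growing $d=N^{o(1)}$ they obtained approximate cliques.

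Subgraph counts in a scale-free network require more, as they are dominated by a polynomially small fraction of the nodes. Here we establish condensation into exact cliques for heterogeneous degrees that grow as a power of $N$, with only $N^{1-\varepsilon}$ exceptions. We then show that the factor $C(k)^{m-n+1}$ in Eq. 1 must be replaced by $C(k)$.

**Materials and Methods**

**Networks:** We consider simple undirected graphs on $N\to\infty$ labeled nodes, none isolated. Node $v$ has degree $k_v$, lies in $T_v$ triangles, and has clustering $C_v=T_v/\binom{k_v}{2}$, with $C_v=0$ if $k_v=1$. There are $N_k$ nodes of degree $k$, with mean clustering $C(k)$. Fix $\gamma>1$, $\alpha>0$ and $A>1$. We assume that the largest degree $k_{\max}$ diverges, and that for all $k$

$$\sum_{i\ge k}N_i\le ANk^{1-\gamma},\qquad C(k)\le Ak^{-\alpha}.\tag{2}$$

For the well-populated degrees, $k\le\min(k_{\max},N^{1/\gamma}/\log N)$, we also assume

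$$N_k\ge Nk^{-\gamma}/A,\qquad\text{and, if }k\ge2,\qquad k^{-\alpha}/A\le C(k)\le 1-1/A.\tag{3}$$

**Ensemble:** Given such a network, let $\mathcal G$ be the set of all networks with the same degrees and exactly the same $C(k)$. We choose a member of $\mathcal G$ uniformly. "Typically" means with probability tending to one. Our results hold along every sequence obeying Eqs. 2 and 3. By conditioning, they therefore also hold for a uniform choice among *all* networks that obey these bounds with a given $k_{\max}$.

**Cutoffs:** We study two regimes.

- **(a)** $k_{\max}\le N^\kappa$, where $\kappa=\kappa(\gamma,\alpha)>0$ is given in Theorem 1.
- **(b)** $\gamma>2$ and $\alpha(\gamma-1)>1$, with any $k_{\max}$ up to the natural cutoff, of order $N^{1/(\gamma-1)}$.

For $\gamma>2$, the condition on $\alpha$ is forced at the natural cutoff, except for equality. Indeed, by Eq. 2 any $k$ nodes have total degree $O(k(N/k)^{1/(\gamma-1)})$. A node at the natural cutoff thus lies in $O(k^{2-1/(\gamma-1)})$ triangles, and reaching order $k^{2-\alpha}$ requires $\alpha(\gamma-1)\ge1$.

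**Subgraphs:** Let $H$ be a fixed connected graph with $n$ nodes and $m$ links. We write $N_H$ for its number of copies, not necessarily induced. This is the number of embeddings (injective maps that preserve links) divided by the number of automorphisms, $\mathrm{aut}(H)$. We call $H$ *centered* if one node is linked to all the others. It is Type I if $N_H/N\to\infty$ and Type II if $N_H=O(N)$. We write $(k)_j=k(k-1)\cdots(k-j+1)$, and $\asymp$ for equality up to constant factors.

**Results**

**Triangles condense into isolated cliques**

An *isolated clique* is a connected component that is a complete graph on at least three nodes. A node is *stray* if it lies in a triangle but not in an isolated clique. A link is *closed* if it lies in a triangle, and *open* otherwise.

**Theorem 1.** *There is $\varepsilon=\varepsilon(\gamma,\alpha)\in(0,1/2)$ such that, with $\kappa=\varepsilon/[2(\gamma+\alpha)]$, in both regimes typically at most $N^{1-\varepsilon}$ nodes of degree at most $N^\varepsilon$ are stray.*

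The proof is given in the Supporting Information. The mechanism is entropic: open links can be placed in many more ways than closed ones, and isolated cliques realize a given $C(k)$ with the fewest closed links.

Let $I_k$ be the number of nodes of degree $k$ in isolated cliques. The difference $N_kC(k)-I_k$ is the sum of $C_v$ over the stray nodes of degree $k$. Hence, typically,

$$\sum_{k\le N^\varepsilon}|N_kC(k)-I_k|\le N^{1-\varepsilon}.\tag{4}$$

**The boundary between Type I and Type II subgraphs**

Define

$$S_n=\sum_kN_kC(k)\,(k)_{n-1}.$$

**Theorem 2.** *Let $H$ be connected and contain a cycle. In regime (a), typically*

$$N_H=(1+o(1))\frac{S_n}{\mathrm{aut}(H)}\asymp\begin{cases}N,&n<\gamma+\alpha,\\ N\log k_{\max},&n=\gamma+\alpha,\\ Nk_{\max}^{\,n-\gamma-\alpha},&n>\gamma+\alpha.\end{cases}\tag{5}$$

*In regime (b), let $H$ also be centered. Then typically $H$ is Type I if $n\ge\gamma+\alpha$. If $n<\gamma+\alpha$, it is Type II and Eq. 5 holds.*

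*Proof.* Put $k_*=\min(k_{\max},N^\kappa)$, and let $S_n^*$ be the part of $S_n$ with $k\le k_*$. By Eqs. 2 and 3, $S_n^*$ has the order shown in Eq. 5, with $k_*$ in place of $k_{\max}$. In particular, it is at least of order $Nk_*^{n-\gamma-\alpha}$, so the choice of $\kappa$ gives

$$N^{1-\varepsilon}k_*^{n-1}+k_*^{n+1}=o(S_n^*).\tag{6}$$

The isolated cliques carry exactly $\sum_kI_k(k)_{n-1}$ embeddings. By Eqs. 4 and 6, this is at least $(1-o(1))S_n^*$.

Suppose $H$ is centered. Since it has a cycle, two of its noncentral nodes are linked. If the center is mapped to $v$, this pair has $2T_v$ possible images, and the other nodes have at most $(k_v-2)_{n-3}$. Thus, in *every* network,

$$\mathrm{aut}(H)\,N_H\le\sum_v2T_v(k_v-2)_{n-3}=S_n.\tag{7}$$

If $n<\gamma+\alpha$, Eq. 2 gives $S_n-S_n^*=o(N)$. This proves the claims for regime (b).

In regime (a) we have $k_*=k_{\max}$, and it remains to bound the embeddings of a general $H$ outside the isolated cliques. Choose a link $\ell$ on a cycle of $H$. If its image is closed, the ends of that image are stray. There are typically at most $N^{1-\varepsilon}k_{\max}^{n-1}$ such embeddings.

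Let $X$ count the embeddings that send $\ell$ to an open link $uv$. Given one, choose an open link $u'v'$ that is not a link of the copy and is at distance at least three from both $u$ and $v$. Links at nodes of degree one are open, so there are at least $N_1/2-O(k_{\max}^3)\ge N/(3A)$ choices. Replace $uv,u'v'$ by $uu',vv'$. No degree changes and no triangle is created or destroyed, so the new network is in $\mathcal G$.

To reverse this operation it suffices to know an embedding of the connected graph $H-\ell$, with at most $Nk_{\max}^{n-1}$ choices, and the pair $u',v'$, with at most $k_{\max}^2$ choices. Double counting gives

$$\langle X\rangle\le3A\,k_{\max}^{n+1}.\tag{8}$$

By Markov's inequality and Eq. 6, both kinds of embeddings are negligible. ∎

The phase boundary in the $(n,m)$ plane is therefore vertical. For example, at $\gamma=2.1$ and $\alpha=1$, Eq. 1 assigns every complete subgraph with $n\ge3$ to Type II. In the ensemble, all those with $n\ge4$ are Type I.

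**Abundant subgraphs do not percolate**

An $H$-*cluster* is a connected component of the union of all copies of $H$.

**Corollary 3.** *Let $H$ be centered and contain a cycle. In both regimes, typically every $H$-cluster has $o(N)$ nodes. For each fixed $T\ge1$, the fraction of nodes in at least $T$ copies is typically $\asymp T^{1-\delta}$, with constants independent of $T$, where*

$$\delta=1+\frac{\gamma+\alpha-1}{n-1}.\tag{9}$$

*Proof.* A copy outside the isolated cliques has a stray center. The stray nodes of degree at most $N^\kappa$, together with their neighbors, number at most $N^{1-\varepsilon}(N^\kappa+1)=o(N)$. Larger degrees occur only in regime (b), where they sum to $O(N^{1-\kappa(\gamma-2)})$. These copies thus cover $o(N)$ nodes. Each isolated clique also has $o(N)$ nodes, proving the first claim.

A node of degree $k$ in an isolated clique lies in $n(k)_{n-1}/\mathrm{aut}(H)$ copies. This reaches $T$ at a degree $k_T\asymp T^{1/(n-1)}$. By Eqs. 2–4, the required fraction is $\sum_{k\ge k_T}N_kC(k)/N+o(1)\asymp k_T^{1-\gamma-\alpha}$. ∎

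**Fixing the clustering of every node**

One may instead read $C(k)$ as the clustering of each node of degree $k$. Let $0<\alpha<2$, and take degrees with an even sum that obey the degree conditions in Eqs. 2 and 3. For $k\ge2$, take integers $2\le s_k\le k$ with $s_k\asymp k^{1-\alpha/2}$, and assume that $s_k+1$ divides $N_k$. The *nodewise ensemble* is uniform on the networks with these degrees in which each node of degree $k$ lies in exactly $\binom{s_k}{2}$ triangles. Every such node has $C_v\asymp k^{-\alpha}$.

Throughout the paper we set $\eta=1/3000$, a value we have not optimized.

**Theorem 4.** *Let $H$ consist of a connected bridgeless core with $j+1\ge3$ nodes, and $n-1-j$ leaves attached to one core node. If $k_{\max}\le N^{\eta/(n+1)}$, then in the nodewise ensemble typically*

$$N_H=\frac{1+o(1)}{\mathrm{aut}(H)}\sum_{k\ge2}N_k\,(s_k)_j\,(k-j)_{n-1-j}.\tag{10}$$

*Hence $H$ is Type I exactly when $n\ge\gamma+\alpha j/2$.*

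This covers every centered subgraph with a cycle. For these, $j/2\le m-n+1$, with equality only when no two triangles share a link. Only in that case does Eq. 1 give the right power of $k$ (Table 1).

| Assumption | $N_H/N$ scales as |
|---|---|
| Independent links among neighbors (3) | $\sum_k k^{n-1-\gamma-\alpha(m-n+1)}$ |
| Uniform, clustering fixed node by node | $\sum_k k^{n-1-\gamma-\alpha j/2}$ |
| Uniform, spectrum $C(k)$ fixed | $\sum_k k^{n-1-\gamma-\alpha}$ |

**Table 1. Density of a centered subgraph with a cycle:** The last two rows hold under the cutoffs of Theorem 4 and of regime (a), respectively.

**Discussion**

These results have several consequences for the interpretation of subgraph data. First, $\gamma$ and $\alpha$ alone do not determine subgraph abundance, since our two ensembles share both exponents and have different phase boundaries. Second, when only the spectrum is fixed, the exponents in Eqs. 5 and 9 depend on $\gamma+\alpha$ alone. Measuring them for two subgraphs cannot separate $\gamma$ from $\alpha$. Third, wherever Eq. 5 holds, a typical network attains the universal bound of Eq. 7. No centered subgraph can then be enriched by a fixed factor relative to this null model.

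For triangles, Eq. 9 gives $\delta=(\gamma+\alpha+1)/2$. With the exponents tabulated for the five cellular networks in ref. 3, this equals 2.05, 2.0, 1.9, 1.85 and 2.35. The measured values there are 2.1, 2.2, 1.8, 1.7 and 2.3, each $\pm0.2$, and the mean-field prediction for the last network was 3.0. This agreement is only suggestive, as the input exponents are uncertain and cellular networks are not made of isolated cliques.

Our theorems are asymptotic and their constants are small, so they do not contradict measurements or simulations at moderate $N$ (3, 7). In regime (b) we determine which centered subgraphs are Type I, but not their exact growth exponent. Some restriction on Eq. 5 is unavoidable: a network with $O(N)$ links has $O(N^{n/2})$ cliques of size $n$, so for $2<\gamma<3$ and large $n$ the formula fails at the natural cutoff. Cutoffs outside the two regimes, and nodewise triangle counts not of the form $\binom s2$, remain open.

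**Supporting Information**

We use the standard pairing model and switchings (13). The random ordering in Step 4 and its use with Markov's inequality come from ref. 12, where a version of Eq. 14 also appears. Groups of nodes with identical neighborhoods occur in extremal clique counting (14). Our addition is an encoding that charges only for departures from perfect cliques, which removes the error of order $N$ in the logarithm of the count.

**Counting networks by their excess of closed links**

In this section, consider any degrees $1\le k_v\le K$ and any spectrum. Put

$$x_k=N_k(1-C(k)),\qquad y_k=\frac{N_kC(k)}{k+1},\qquad L=\sum_{k\le K}kx_k,$$

so that $N_k=x_k+(k+1)y_k$. Define

$$Z(x,y)=\Big(\frac Le\Big)^{L/2}\prod_{k\le K}N_k!\Big(\frac{e}{x_k\,k!}\Big)^{x_k}\Big(\frac{e}{y_k\,(k+1)!}\Big)^{y_k},$$

where factors with exponent zero equal one. Comparing logarithms term by term, for vectors whose entries are polynomially bounded in $N$,

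$$\Big|\log\frac{Z(x,y)}{Z(x',y')}\Big|=O((\Delta+K)\log N),\qquad \Delta=\sum_k\big(k|x_k-x_k'|+k(k+1)|y_k-y_k'|\big).\tag{11}$$

The *skeleton* $\Gamma$ of a network is the graph of its closed links. Let $r_v$ be the degree of $v$ in $\Gamma$, and $t_{uv}$ the number of triangles on the link $uv$. For a closed link put

$$\sigma_{uv}=\Big(1-\frac{t_{uv}}{k_u-1}\Big)+\Big(1-\frac{t_{uv}}{k_v-1}\Big)\ge0.$$

Since $\sum_ut_{uv}=2T_v$, the terms belonging to $v$ add up to $D_v=r_v-k_vC_v$. The *excess* of the network is $D=\sum_vD_v=\sum_{uv\in\Gamma}\sigma_{uv}$.

**Lemma 5.** *Let $N$ be large, $K\le N^\eta$ and $N_1\ge3N/K$. The number of networks with given degrees, spectrum and excess $D$ is at most $Z(x,y)\,N^{-\eta D}\exp(N^{1-\eta})$.*

*Proof.*

*Step 1: the open links.* Given $\Gamma$, the open links form a simple graph with degrees $k_v-r_v$, which sum to $L-D$. Each such graph arises from $\prod_v(k_v-r_v)!$ pairings of link ends. The number of pairings is $(L-D-1)!!\le2(L/e)^{(L-D)/2}$.

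From $(k-a)!\le(k!)^{(k-a)/k}$ we get

$$(k!)^{a/k}/a!\le\binom ka\le k^{\min(a,k-a)}.\tag{12}$$

Since $t_{uv}\le r_v-1$, every node with $r_v>0$ has

$$D_v\ge \frac{r_v(k_v-r_v)}{k_v-1}\ge\tfrac12\min(r_v,k_v-r_v).$$

Also $(k_v!)^{r_v/k_v-C_v}\le K^{D_v}$. Eq. 12 with $a=k_v-r_v$ therefore gives $(k_v!)^{1-C_v}/(k_v-r_v)!\le K^{3D_v}$. As $L/e\ge N/K$, the number of networks with skeleton $\Gamma$ is at most

$$2\,(L/e)^{L/2}\,N^{-D/2}K^{4D}\prod_k(k!)^{-x_k}.$$

*Step 2: blocks.* The ends of a closed link have $\sigma_{uv}=0$ exactly when they have the same neighborhood in the network, counting each node as its own neighbor. Group the nodes with $r_v>0$ into *blocks* with equal neighborhoods in this sense. Each block is a clique, and two blocks are joined in $\Gamma$ either completely or not at all. Call a block *defective* if it is not an isolated clique. Let there be $q$ defective blocks, with union $W$.

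Take a defective block of $a$ nodes with degree $k$ and skeleton degree $r$. If $a\ge2$, then $r=k\ge a$. If $a=1$, then $r\ge2$. In both cases $a(r+1-a)$ closed links leave the block. Each has $\sigma>0$, and hence $\sigma\ge1/(t+1)\ge1/r$. Their total $\sigma$ is thus at least $1$, and at least $\frac12\min(a,k+1-a)$. Each link leaves at most two blocks, so

$$q\le2D,\qquad\sum_{\text{defective blocks}}\min(a,k+1-a)\le4D.\tag{13}$$

*Step 3: layouts.* A *layout* specifies the nodes in no triangle, the isolated cliques and the defective blocks. Fix their numbers $x_k',y_k',q_k$ for every degree $k$. There are $N^{O(K)}$ choices. The spectrum forces

$$x_k-x_k'=\sum(1-C_v)\ge0,\qquad(k+1)(y_k-y_k')=\sum C_v\ge0,$$

where the sums run over the nodes of $W$ of degree $k$. The fixed numbers thus determine $|W|$ and

$$R=\sum_k(x_k-x_k'+y_k-y_k')=|W|-\sum_{v\in W}\frac{k_vC_v}{k_v+1}.$$

The number of layouts is a sum, over at most $K^q$ ordered lists of defective block sizes $a_i$, of

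$$\frac1{\prod_ia_i!}\prod_k\frac{N_k!}{x_k'!\,y_k'!\,(k+1)!^{\,y_k'}\,q_k!}.$$

For $x'\le x\le N$ we have $1/x'!\le e^xx^{-x'}\le(e/x)^xN^{x-x'}$, and likewise for $y$. Next, $1/\prod_kq_k!\le K^q/q!$. Finally, $(k+1)(y_k-y_k')$ is at most the number of nodes of degree $k$ in $W$. Eqs. 12 and 13 then give

$$\frac{\prod_k(k+1)!^{\,y_k-y_k'}}{\prod_ia_i!}\le(K+1)^{4D}.$$

The number of layouts is therefore at most

$$\frac{N^R(K+1)^{8D}}{q!}\prod_kN_k!\Big(\frac e{x_k}\Big)^{x_k}\Big(\frac e{y_k(k+1)!}\Big)^{y_k}.$$

*Step 4: skeletons with a given layout.* It remains to specify which defective blocks are joined. In this step all links and neighbors refer to $\Gamma$ restricted to $W$.

Order $W$ uniformly at random. Call a link *fresh* if no common neighbor precedes both its ends. This has probability $2/(t_{uv}+2)$. For $1\le t\le k-1$ and $\sigma=1-t/(k-1)$,

$$\frac1{t+2}-\frac t{k^2-1}=\frac\sigma2\Big(1-\frac t{t+2}\cdot\frac{k-1}{k+1}\Big)\le\frac5{12}\sigma,\tag{14}$$

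because $\sigma>0$ requires $k\ge3$. Summing over both ends of every link shows that the number $f$ of fresh links obeys

$$\langle f\rangle\le|W|-R+5D/12.\tag{15}$$

Represent each block by its first node. Every other node has an earlier neighbor, and its link to its first neighbor is fresh. These $|W|-q$ links are distinct. Hence at most $f-|W|+q$ fresh links join two representatives.

Let $\Gamma[v]$ consist of $v$ and its neighbors. Let $z$ be the first node of $\Gamma[v]$, and put $J_v=\min(r_v,|\Gamma[v]\triangle\Gamma[z]|)$, which vanishes if $z=v$. If $z\ne v$, each end $u$ of the link $vz$ contributes $b=r_u-1-t_{vz}$ nodes to the symmetric difference. Since $t_{vz}<r_v$,

$$1-\frac{t_{vz}}{k_u-1}\ge\frac b{b+t_{vz}}\ge\frac{\min(b,r_v)}{2r_v}.$$

Thus $J_v\le2r_v\sigma_{vz}$. As $z$ is uniform on $\Gamma[v]$, the sum $J=\sum_vJ_v$ has $\langle J\rangle\le4D$.

For a fixed order, we describe $\Gamma$ by visiting the representatives in turn and specifying their links to later representatives. When $v$ is reached, the neighborhoods of all earlier nodes are known. Each fresh link is named directly, with at most $N$ choices. Every other link ends at a neighbor of an earlier neighbor of $v$, and so within a known set of at most $K^2$ candidates.

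We either list these candidates directly, or copy the links of $z$ and list the corrections, whichever is shorter. This takes at most $J_v$ entries from the candidate set. Recording the option and the lengths of the two lists takes at most $(K+1)^3$ choices per representative. For given $f$ and $J$ there are thus at most $(K+1)^{3q}e^\Lambda$ descriptions, where

$$\Lambda=(f-|W|+q)\log N+2J\log K\ge0.$$

For every skeleton with this layout and excess,

$$\langle\Lambda\rangle\le\bar\Lambda=(q-R+5D/12)\log N+8D\log K.$$

By Markov's inequality, $\Lambda\le\bar\Lambda+1$ with probability at least $1/(\bar\Lambda+1)$. Some single order therefore achieves this for at least that fraction of the skeletons. Summing over the $N^{O(1)}$ values of $(f,J)$, their number is at most

$$N^{q-R+5D/12+O(1)}(K+1)^{14D}.$$

*Step 5: conclusion.* The product of the three bounds is

$$Z(x,y)\,N^{-D/12+O(1)}(K+1)^{26D}\,N^q/q!.$$

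Since $q\le2D$, we have $N^q/q!\le N^{D/24}\exp(N^{47/48})$. Summing over the $N^{O(K)}$ choices of Step 3 and using $K\le N^\eta$ proves the lemma. ∎

**A matching lower bound**

**Lemma 6.** *Take an even number $M$ of link ends, at most $B$ at each node, with $B^3=o(M)$. At least a fraction $M^{-O(B^3)}$ of the pairings have no cycle of length 1, 2 or 3.*

*Proof.* The mean number of such short cycles is $\sum_{i\le3}O((MB)^i/M^i)=O(B^3)$. So at least half of the pairings have $O(B^3)$ of them.

In such a pairing, take a link $uv$ on a short cycle. Take also a link $u'v'$ on no short cycle and at distance at least three from $u$ and $v$. Only $O(B^3)$ links are excluded. Switching to $uu',vv'$ destroys a short cycle. The distance condition rules out a new short cycle with one new link. A short cycle with both would require $u=v$ and a second link $u'v'$, which is also excluded.

Thus $O(B^3)$ switches remove all short cycles. Each switch can be undone in at most $M^2$ ways. ∎

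Return now to $\mathcal G$. Set $\theta=\min(\eta,1/(2\gamma+6))$ and $K=\lfloor N^\theta\rfloor$, and call nodes of degree above $K$ *hubs*. We will choose $\varepsilon\le\theta$, so hubs occur only in regime (b). Define $Z=Z(x,y)$ from the degrees $k\le K$.

Put $\beta=\max(0,1-\alpha)$. Regime (b) implies $\beta(\gamma-1)<\gamma-2$, and in particular $\beta<\gamma-2$. Let $E=K^5+NK^{2+\beta-\gamma}$ if there are hubs, and $E=K^5$ otherwise.

**Lemma 7.** $|\mathcal G|\ge Z\,N^{-O(E)}$.

*Proof.* We must place exactly $\tau_k=N_kC(k)\binom k2$ triangle corners on the nodes of each degree $k$. The sum of the $\tau_k$ is divisible by three.

*Hubs.* Put $g(k)=\lceil5Ak^\beta\rceil$. In every degree class $2\le i\le2g(k_{\max})$, reserve $\lfloor\rho N_i\rfloor$ nodes as possible *partners*. Eq. 3 applies to these classes because $\beta<1$ and $\beta/(\gamma-1)<1/\gamma$. Choose the constant $\rho>0$ so that $\rho\le1/(2A)$ and $\rho\le iC(i)/2$ for all these $i$. This is possible because $iC(i)\ge1/A$ when $\alpha\le1$, and $i$ is bounded when $\alpha>1$.

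Treat the hub degrees $k$ in decreasing order. Spread the corners that class $k$ still needs as evenly as possible over its nodes not used as partners. Each receives a target $T\le Ak^{2-\alpha}+1$. Link it to $2\lfloor k/2\rfloor$ unused partners with degrees in $(g(k),2g(k)]$, noting that $2g(k)<k$. Between two halves of these partners, place exactly $T$ links from at most $g(k)$ disjoint matchings. This creates exactly $T$ triangles, all at the hub.

The partners never run out. The supply in that degree range is at least of order $Nk^{-\beta(\gamma-1)}$, while all hubs of degree at least $k$ need only $O(Nk^{2-\gamma})$. No class receives too many corners, since its partners hold at most $\rho N_i(i-1)\le\tau_i$. The nodes used have total degree $O(\sum_{k>K}N_kk^{1+\beta})=O(E)$.

*Remainders.* For $2\le k\le K$, write the number of corners still needed as $y_k'(k+1)\binom k2+z_k$, with integers $y_k'\ge0$ and $0\le z_k<(k+1)\binom k2$. Since $(k+1)\binom k2=3\binom{k+1}3$, the sum of the $z_k$ is divisible by three. Take $z_k$ unused nodes from each class, and group all of them into disjoint triangles. Attach an unused node of degree one to every spare link end of every node used so far. The used nodes now form separate components of total degree $O(E)=o(N)$.

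*Bulk.* Each nonempty class $k\le K$ has $k^3\le N_k/(2A)$. For $k\ge2$ it therefore retains at least $(1-1/A)N_k\ge(k+1)y_k'$ nodes. Choose $y_k'$ isolated cliques among them in any way, and set $y_1'=0$. Let $x_k'$ nodes of degree $k$ remain. Their total degree $L'$ is even and at least $N/(2A)$. Join them by any simple triangle-free graph. The result lies in $\mathcal G$. By Lemma 6 and Stirling's formula,

$$|\mathcal G|\ge N^{-O(K^3)}(L'-1)!!\prod_{k\le K}\frac{(x_k'+(k+1)y_k')!}{x_k'!\,y_k'!\,k!^{\,x_k'}(k+1)!^{\,y_k'}}\ge N^{-O(K^3)}Z(x',y').$$

Each used node of degree $k$ changes $x_k$ and $(k+1)y_k$ by at most one. Eq. 11 thus applies with $\Delta=O(E)$. ∎

**Proof of Theorem 1**

Let $h=O(E)$ be the total degree of the hubs. Split each hub of $G\in\mathcal G$ into nodes of degree one, one per link, labeled by the hub and the rank of the neighbor. The resulting network $\tilde G$ determines $G$. It has between $N$ and $2N$ nodes and satisfies the hypotheses of Lemma 5.

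A link from a node of degree $k$ to a hub carries at most $k-1$ triangles. The splitting therefore lowers $\sum k_vC_v$, taken over the non-hubs, by at most $2h$. It also adds $h$ nodes of degree one. The vectors $(x,y)$ thus change by $\Delta\le5h$.

Choose $0<\varepsilon\le\theta$, depending only on $\gamma$ and $\alpha$, so that $E+N^{1-\eta}=O(N^{1-4\varepsilon})$. The spectrum and excess of $\tilde G$ take $N^{O(K)}$ values. By Lemmas 5 and 7 and Eq. 11, the probability that $\tilde G$ has excess at least $N^{1-3\varepsilon}$ is at most

$$\exp\big(-\eta N^{1-3\varepsilon}\log N+O(N^{1-4\varepsilon}\log N)\big)\to0.$$

A stray node of degree at most $N^\varepsilon$ is either a neighbor of a hub or lies in a defective block of $\tilde G$ with at most $N^\varepsilon$ nodes. By Eq. 13, typically there are at most $h+2N^{1-2\varepsilon}\le N^{1-\varepsilon}$ such nodes. ∎

**Proof of Theorem 4**

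Let $K=\lfloor N^\eta\rfloor$. Write $s_v$ for the value of $s_k$ at $k=k_v$, with $s_v=0$ at degree one. The triangle constraint forces $r_v\ge s_v$. Redefine $D=\sum_v(r_v-s_v)$ and $L=\sum_v(k_v-s_v)$. Let $M_s$ nodes have $s_v=s$, let $y_s=M_s/(s+1)$, and put

$$Z=\Big(\frac Le\Big)^{L/2}\prod_v\frac1{(k_v-s_v)!}\prod_{s\ge2}M_s!\Big(\frac e{y_s(s+1)!}\Big)^{y_s}.$$

*A local inequality.* Let a graph with $\binom s2$ links have degrees $t_1\ge\dots\ge t_r\ge1$, and put $\phi(t)=t/(t+2)$. We claim that

$$\sum_i\phi(t_i)\ge s\,\phi(s-1)+(r-s)/15.\tag{16}$$

For $s=2$ this is an equality. For $s=3$, the five graphs with three links have $r=3,4,4,5,6$ and left sides $\frac32,\frac85,\frac53,\frac{11}6,2$, so it holds.

For $s\ge4$, at most $\sum_{i>s}t_i$ links are missing among the first $s$ nodes. Hence

$$\sum_{i\le s}\big(\phi(s-1)-\phi(t_i)\big)\le\sum_{i\le s}\frac{2\max(0,s-1-t_i)}{(s+1)(t_s+2)}\le\frac{4\sum_{i>s}t_i}{(s+1)(t_s+2)}\le\frac45\sum_{i>s}\phi(t_i).$$

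As $\phi(t_i)\ge1/3$, Eq. 16 follows. Apply it to the graph formed by the skeleton neighbors of $v$, using $1/(t+2)=(1-\phi(t))/2$. This gives

$$\sum_{u:\,uv\in\Gamma}\frac1{t_{uv}+2}\le\frac{s_v}{s_v+1}+\frac7{15}(r_v-s_v).\tag{17}$$

*Upper bound.* We repeat the steps of Lemma 5.

1. Use $1/(k_v-r_v)!\le K^{r_v-s_v}/(k_v-s_v)!$. The open links contribute the first two factors of $Z$, times at most $2N^{-D/2}K^{2D}$.
2. Define $\sigma$ and the blocks for $\Gamma$ itself, with $r_v$ in place of $k_v$. A skeleton node contributes $(r_v-s_v)(r_v+s_v-1)/(r_v-1)\le2(r_v-s_v)$ to the total $\sigma$. So Eq. 13 holds with $r$ for $k$ and $2D$ for $D$.
3. The nodes of a block share one value of $s$, and the block has size $a\le s+1\le r+1$. Count layouts by classes of $s$, with no $x$ terms, using $\binom{s+1}a\le\binom{r+1}a$. This gives the last factor of $Z$ times at most $N^R(K+1)^{16D}/q!$, where $R=\sum_{v\in W}1/(s_v+1)$.
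4. By Eq. 17, $\langle f\rangle\le|W|-R+7D/15$, and now $\langle J\rangle\le8D$. Each layout has at most $N^{q-R+7D/15+O(1)}(K+1)^{28D}$ skeletons.

The product is $ZN^{-D/30+O(1)}(K+1)^{46D}N^q/q!$. Since $q\le4D$, we have $N^q/q!\le N^{D/60}\exp(N^{239/240})$. As $1/60>47\eta$, the bound of Lemma 5 holds here too.

*Lower bound.* Partition each class $s$ into cliques of $s+1$ nodes, in any way. Contract each clique to one node, and apply Lemma 6 to the $L$ remaining link ends with $B=K(K+1)$. A pairing with no short cycle after contraction gives a simple network with no extra triangle. The ensemble thus has at least $ZN^{-O(K^6)}$ members.

*Subgraph count.* Comparing the two bounds, typically $D\le N^{1-\eta}$, and so $|W|\le4N^{1-\eta}k_{\max}$. The embeddings of $H$ that meet $W$ number $O(N^{1-\eta}k_{\max}^n)=o(N)$.

Every core link lies on a cycle, and the switching behind Eq. 8 preserves each $T_v$. So the embeddings that send some core link to an open link also typically number $o(N)$.

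Every remaining embedding places the core inside one complete component of $\Gamma$. With the attachment node at a node $v$ of such a component, there are exactly $(s_v)_j(k_v-j)_{n-1-j}$ embeddings of this form. Extending the sum to $v\in W$ changes it by $o(N)$. The full sum is at least of order $N$, since $s_k\to\infty$. This proves Eq. 10. ∎
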